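\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SC}{\mathcal S}
\newcommand{\HC}{\mathcal H}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\wick}[1]{{:}#1{:}}
\newenvironment{Proof}{\par\noindent{\bf Proof.} }{\hfill$\blacksquare$\par\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Condition}[Theorem]{Condition}

\begin{document}

\title{Sparse or Rapidly Decreasing Mass Spectra, Generalized Free Fields
and the Range of the Jost--Schroer Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
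\maketitle

\begin{abstract}
{\footnotesize We show that a Wightman field is a generalized free field
whenever the support of its K\"all\'en--Lehmann measure is sparse in a
potential theoretic sense. This covers all countable supports, hence all
meromorphic propagators, whatever the density of the poles. It also covers
all mass spectra whose gap lengths are not square summable.

The same conclusion holds if the measure satisfies Carleman's condition. In
two space--time dimensions this criterion is optimal. By convoluting an
interacting Euclidean field with the kernel of an outer function, we realize
every K\"all\'en--Lehmann measure satisfying Krein's condition by a Wightman
field which is not a generalized free field.}
\end{abstract}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The problem of recognizing the absence of interaction from the two--point
function goes back to the first years of axiomatic field theory. For a scalar
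Wightman field this function is given by a measure $\rho$ on the squared
masses, the K\"all\'en--Lehmann measure. If $\rho$ is a single atom, the field
is free. This is the theorem of Jost, Schroer, Federbush and Johnson
\cite{Jo}, \cite{FJ}, extended to mass zero by Pohlmeyer \cite{Po} (for an
algebraic version see \cite{Mu}). If $\rho$ has bounded support, the field is
a generalized free field in the sense of \cite{Gr1}, see \cite{Gr2},
\cite{Ro} and the references in \cite{Ba}. The strongest result of this kind
known to us is due to Baumann \cite{Ba}, who obtains the same conclusion when
$\rho$ decreases exponentially in the mass.

All these results require $\rho$ to be very small at infinity. They leave two
questions which, as far as we know, have remained open.

\begin{enumerate}
\item Can a field which is not a generalized free field have a propagator
with infinitely many poles and no cut? Such propagators, with masses of
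growing density and polynomially bounded weights, are postulated in narrow
resonance models and in the limit of many colours, cf.\ \cite{Wi}. They imply
no field equation and need not satisfy any decay condition.
\item How fast can $\rho$ decrease for a field which is not a generalized
free field?
\end{enumerate}

In this paper we answer the first question in the negative. We prove that the
field is a generalized free field whenever
$$\int_0^\infty v(x)\,dx=\infty ,$$
where $v(x)$ is the probability that planar Brownian motion started at $x$
reaches the negative axis before $\supp\rho$ (Theorem \ref{sparse.theo}).
Consequently, the mass spectrum of any other field is uncountable above every
bound, and the lengths of its gaps are square summable.

Concerning the second question, we show that Carleman's condition
\begin{equation}\label{carleman}
\sum_{n\ge1}\mu_n^{-1/(2n)}=\infty ,\qquad \mu_n:=\int(1+s)^n\rho(ds),
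\end{equation}
also forces a generalized free field (Theorem \ref{carleman.theo}). Both
theorems hold in every space--time dimension $d\ge3$, and for $d=2$ in the
absence of massless states. For $d=2$ we prove a converse. Let $\rho'$ be the
density of the absolutely continuous part of $\rho$. If Krein's condition
\begin{equation}\label{krein}
\int_{s_1}^\infty\log^-\rho'(s)\,\frac{ds}{s^{3/2}}<\infty
\quad\text{for some }s_1>0
\end{equation}
holds, then $\rho$ belongs to a field which is not a generalized free field
(Theorem \ref{krein.theo}). For example, the densities
$\exp(-\sqrt s/\log^p(2+s))$ force a generalized free field in $d=2$ exactly
when $p\le1$. A logarithmic integral of the same type appears in Jaffe's lower
bound on form factors \cite{Ja}.

Let us indicate the mechanism. At fixed total momentum $P$, the commutator
applied to the vacuum is carried by two families of mass shells, forward ones
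centered at $0$ and backward ones centered at $P$. Locality allows us to
continue a forward shell to large complex momenta, as in the proof of crossing
by Bros, Epstein and Glaser \cite{BEG}. There we reach a region in which
sparseness of the second family excludes singularities. The converse rests on
the fact that (\ref{krein}) is also the condition for the existence of an
outer function with prescribed modulus on a cut.

The sections are arranged as follows. Section 1 reduces the problem to fixed
total momentum. Section 2 contains the potential theory, and Section 3 the
analytic continuation and the theorem on sparse spectra. In Section 4 we treat
Carleman's condition. In Section 5 we construct an auxiliary interacting
Euclidean field, from which Section 6 obtains the examples by convolution.

\section{The Commutator at Fixed Total Momentum}

We begin by fixing the framework. We write $px$ for the Minkowski product on
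$\R^d$, $p^2=pp$, $V^+$ for the closed forward light cone and
$\hat f(p)=\int e^{ipx}f(x)dx$. On $\SC(\R^d)$ we use the norms
$$\|h\|_N=\sup_q\,(1+|q|)^N\max_{|m|\le N}|\partial^mh(q)|,$$
with dual norms $\|\cdot\|_{-N}$. The constants $c$ and $N$ may change from
line to line.

\begin{Condition}\label{basic.con}
$\phi$ is a hermitian scalar field on $\R^d$, $d\ge2$, satisfying the Wightman
axioms \cite{SW} on a Hilbert space $\HC$, with unique vacuum $\Omega$ and
vanishing one--point function. Let $E$ be the spectral measure of the
translations. If $d=2$, we also assume $E(\{p^2=0\})\HC=\C\Omega$.
\end{Condition}

The K\"all\'en--Lehmann measure $\rho$ on $[0,\infty)$ is defined by
\begin{equation}\label{KL}
\|\phi(f)\Omega\|^2=(2\pi)^{1-d}\int\rho(ds)\int_{V^+}
|\hat f(p)|^2\,\delta(p^2-s)\,dp .
\end{equation}

\begin{Definition}
$\phi$ is a {\bf generalized free field} if all commutators
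$[\phi(f),\phi(g)]$ are multiples of the identity. A tempered distribution on
momentum space is {\bf causal} if its Fourier transform vanishes at spacelike
points.
\end{Definition}

The truncated functions of order $n\ge3$ of a generalized free field vanish
\cite{Gr1}, \cite{Jo}. To fix the total momentum we use the following form of
nuclearity.

\begin{Lemma}\label{fibre.lem}
Let $\nu$ be a finite measure and $T:\SC(\R^d)\to L^2(\nu)$ a linear map with
$\|Th\|\le K\|h\|_N$. Then there are $T_P\in\SC'(\R^d)$ such that
$(Th)(P)=T_P(h)$ a.e.\ for each $h$, and
$\int\|T_P\|_{-N'}^2\,\nu(dP)\le cK^2$. Here $c$ and $N'$ depend only on $N$
and $d$.
\end{Lemma}

\begin{Proof}
The Hermite functions satisfy $\|h_k\|_N\le c(1+|k|)^n$ for some $n$. Hence
$\sum_k(1+|k|)^{-2n-d-1}|(Th_k)(P)|^2$ has integral at most $cK^2$. Where this
sum is finite, put $T_P(h)=\sum_k(h_k,h)\,(Th_k)(P)$ and apply the
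Cauchy--Schwarz inequality.
\end{Proof}

Choose $e\in C_c^\infty((-1,1))$ with $\sum_{\ell\in\Z}e(s-\ell)=1$, and put
$e_\ell(q)=e(q^2-\ell)$. Let $r_\ell=\rho([\ell-1,\ell+1])$ for $\ell\ge2$,
and $r_0=r_1=1$.

\begin{Proposition}\label{fibre.prop}
Let $\Phi\perp\Omega$ have compact spectral support, and let
$\nu=(\Phi,E(\cdot)\Phi)$. The distributions $W_P\in\SC'(\R^d)$ defined by
(\ref{density}) below have the following properties for $\nu$--a.e.\ $P$.
\begin{enumerate}
\item $\supp W_P\subset\{q\in V^+:q^2\in\supp\rho\}$.
\item $\Gamma_P(q):=W_P(q)-W_P(P-q)$ is causal.
\item $\|e_\ell W_P\|_{-N}\le c_P\,\varepsilon_\ell$ for all $\ell\ge0$, where
$\varepsilon_\ell:=(1+\ell)r_\ell^{1/4}$ and $N$ is independent of $\ell$.
\end{enumerate}
If $\Gamma_P=0$ $\nu$--a.e.\ for every such $\Phi$, then $\phi$ is a
generalized free field.
\end{Proposition}

\begin{Proof}
By the nuclear theorem there is a continuous linear map
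$\Psi:\SC(\R^{2d})\to\HC$ with
$$\Psi(F)=\phi(f)\phi(g)\Omega\quad\text{for}\quad
F(P,q)=\hat f(P-q)\hat g(q).$$
Multiplying $F$ by $\eta(P)$, $\eta\in\SC(\R^d)$, amounts to applying
$\int\eta\,dE$. For $\xi\in\HC$ let $J\xi$ be the density of
$(\Phi,E(\cdot)\xi)$ with respect to $\nu$. Then $J$ is a contraction into
$L^2(\nu)$. Take $\zeta\in C_c^\infty(\R^d)$ equal to $1$ on $\supp\nu$, and
apply Lemma \ref{fibre.lem} to $h\mapsto J\Psi(\zeta\otimes h)$. We obtain
$W_P$ with
\begin{equation}\label{density}
(J\Psi(F))(P)=W_P(F(P,\cdot))\qquad\nu\text{--a.e.},
\end{equation}
first for $F=\eta\otimes h$ and then, by continuity, for all $F$.

If $h\in C_c^\infty$ vanishes near the set in 1, then $\Psi(h(q)F)=0$ for all
$F$ by (\ref{KL}). Next, exchanging the two fields replaces $F(P,q)$ by
$F(P,P-q)$. The function $\zeta\otimes\hat g$ corresponds in position space to
$\check\zeta(x)g(y-x)$. Thus locality gives $\Gamma_P(\hat g)=0$ a.e.\ if $g$
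has compact spacelike support. Using countable dense sets of test functions,
we get 1 and 2.

For 3, put $\hat g_\ell=e_\ell\hat g$. The multipliers $e_\ell$ are
equicontinuous on $\SC(\R^d)$. By (\ref{KL}) and temperedness,
$$\|\phi(f)\phi(g_\ell)\Omega\|^2\le\|\phi(g_\ell)\Omega\|\,
\|\phi(\bar f)\phi(f)\phi(g_\ell)\Omega\|
\le c\,r_\ell^{1/2}\|\hat f\|_N^2\|\hat g\|_N^2 .$$
A Hermite expansion in both arguments yields
$\|\Psi(\zeta\otimes e_\ell h)\|\le c\,r_\ell^{1/4}\|h\|_N$, with $c,N$
independent of $\ell$. By Lemma \ref{fibre.lem},
$\int\|e_\ell W_P\|^2_{-N}\,d\nu\le c\,r_\ell^{1/2}$. So $e_\ell W_P=0$ a.e.\
if $r_\ell=0$, and the sum of $\varepsilon_\ell^{-2}\|e_\ell W_P\|_{-N}^2$
over the remaining $\ell$ is integrable. This proves 3.

Finally, suppose that the $\Gamma_P$ vanish. By (\ref{density}),
$[\phi(f),\phi(g)]\Omega$ is orthogonal to a dense subset of $\Omega^\perp$,
hence a multiple of $\Omega$. The vacuum is separating for local polynomials
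in the field (\cite{SW}, Theorem 4--3). So the commutator is a multiple of the
identity for compactly supported $f,g$, and by continuity for all $f,g$.
\end{Proof}

By Condition \ref{basic.con}, $\nu$--a.e.\ $P$ lies in $V^+\setminus\{0\}$ and
is timelike if $d=2$. For each such $P$ we can therefore choose a Lorentz
frame in which
\begin{equation}\label{frame}
P^0=\alpha>0,\qquad P^1=0 .
\end{equation}
In this frame we use the coordinates $a=q^0+q^1$, $b=q^0-q^1$ and
$q_\perp\in\R^{d-2}$. Then
\begin{equation}\label{masses}
q^2=ab-|q_\perp|^2,\qquad
(P-q)^2=(\alpha-a)(\alpha-b)-|P_\perp-q_\perp|^2 .
\end{equation}

\section{Sparse Sets of Masses}

This section introduces the class of supports to which our first theorem
applies.

\begin{Definition}
Let $\Sigma\subset[0,\infty)$ be closed. For $z\in\C\setminus\Sigma$ let
$v_\Sigma(z)$ be the probability that planar Brownian motion started at $z$
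reaches $(-\infty,0)$ before $\Sigma$. Put $v_\Sigma=0$ on $\Sigma$ and
$I_\Sigma(X)=\int_0^Xv_\Sigma(x)dx$. We call $\Sigma$ {\bf sparse} if
$I_\Sigma(\infty)=\infty$.
\end{Definition}

The function $v_\Sigma$ is continuous and strictly positive on the domain
$\C\setminus\Sigma$. A sparse set contains no half--line.

\begin{Lemma}\label{examples.lem}
$\Sigma$ is sparse in each of the following cases.
\begin{enumerate}
\item For some $s_0$, the set $\Sigma\cap[s_0,\infty)$ is polar, i.e.\ has
zero logarithmic capacity. This holds in particular if it is countable.
\item There are disjoint bounded intervals $(m_k,m_k')\subset(0,\infty)$ which
do not meet $\sqrt\Sigma$ and satisfy $\sum_k(m_k'-m_k)^2=\infty$.
\end{enumerate}
\end{Lemma}

\begin{Proof}
1. Brownian motion does not hit polar sets. So, for $x\notin\Sigma$,
$v_\Sigma(x)$ is at least the probability of reaching the negative axis before
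the disc $|z|\le s_0$. By scaling this tends to $1$ as $x\to\infty$. Polar
subsets of $\R$ have measure zero, and the claim follows.

2. We pass to the right half--plane by the conformal map $m=\sqrt z$. Let
$l=m_k'-m_k$, and let $m$ lie in the middle third of $(m_k,m_k')$. With
probability $2/3$ the motion leaves the disc of radius $l/3$ around $m$ at
distance at least $l/6$ from the real axis. The argument $\vartheta$ of the
exit point then satisfies $|\vartheta|\ge l/(6m_k')$. From there the imaginary
axis is reached before the real axis with probability $2|\vartheta|/\pi$.
Hence $v_\Sigma(m^2)\ge2l/(9\pi m_k')$. Since $m\ge m_k'/3$, the middle third
contributes at least $4l^2/(81\pi)$ to $\int v_\Sigma(m^2)\,2m\,dm$.
\end{Proof}

\begin{Lemma}\label{potential.lem}
\begin{enumerate}
\item If $\Sigma$ is sparse and $\kappa\ge0$, then $\Sigma+\kappa$ is sparse.
\item If $w\ne0$ and $\vartheta=|\arg(-w)|\le\pi/2$, then
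\begin{equation}\label{gain}
\pi\,(1-v_\Sigma(w))\le\vartheta\Bigl(1-\frac{I_\Sigma(|w|)}{2\pi|w|}\Bigr).
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{Proof}
1. Choose $s>\kappa$ outside $\Sigma+\kappa$, and let $\eta>0$ be the minimum
of $v_{\Sigma+\kappa}$ on the circle $|z|=s$. A path from $x>s$ to
$(-\infty,\kappa)$ meets this circle or $(-\infty,0)$. By the strong Markov
property, $v_{\Sigma+\kappa}(x)\ge\eta\,v_\Sigma(x-\kappa)$.

2. We may assume $\vartheta>0$. We stop the motion when it first meets $\R$.
The negative axis has probability $1-\vartheta/\pi$. On $[0,|w|]$ the Poisson
kernel is at least $|\im w|/(4\pi|w|^2)\ge\vartheta/(2\pi^2|w|)$. Thus
$v_\Sigma(w)\ge1-\vartheta/\pi+\vartheta I_\Sigma(|w|)/(2\pi^2|w|)$.
\end{Proof}

\section{Analytic Continuation and Fields with Sparse Spectrum}

We first treat causal distributions in the two variables $(a,b)$ and add the
transverse momenta at the end. Our tool is the cross theorem of Siciak and
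Zahariuta, of which we need the following case (\cite{JP}, Theorem 5.4.1).

\begin{Theorem}\label{cross.theo}
Let $D,G\subset\C$ be domains and $A\subset D$, $B\subset G$ open real
intervals. Let $h_{A,D}$ be the upper regularized supremum of the subharmonic
functions on $D$ which are $\le1$ on $D$ and $\le0$ on $A$, and define
$h_{B,G}$ likewise. Let $f$ be a function on $(A\times G)\cup(D\times B)$ such
that $f(a,\cdot)$ is holomorphic for $a\in A$ and $f(\cdot,z)$ is holomorphic
for $z\in B$. Then $f$ extends holomorphically to
$\{(a,z)\in D\times G:h_{A,D}(a)+h_{B,G}(z)<1\}$.
\end{Theorem}

Let $u(a,b)$ be a causal distribution on $\R^2$. Its Fourier transform is
supported in two opposite quadrants. Splitting it accordingly gives the usual
decomposition $u=r_+-r_-$ into a retarded and an advanced part (see e.g.\
\cite{BLOT}). Here $r_\pm$ is the boundary value of a function holomorphic for
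$\pm\im a>0$, $\pm\im b>0$, with
\begin{equation}\label{tempered}
|r_\pm(a,b)|\le c\,(1+|a|+|b|)^N\bigl(1+|\im a|^{-N}+|\im b|^{-N}\bigr).
\end{equation}
By the edge of the wedge theorem, both are restrictions of a single function
$r$, which is also holomorphic near every real point outside $\supp u$.

\begin{Lemma}\label{continuation.lem}
Let $\alpha>0$, let $\Sigma\subset[0,\infty)$ be closed, and suppose that
$ab\in\Sigma$ at all points of $\supp u$ with $a>\alpha$. Then
$$f(a,z)=r(a,z/a),\qquad z<0,\quad a\in\C\setminus(-\infty,\alpha+1],$$
extends holomorphically to
$$\{(a,z):z\notin\Sigma,\ |\arg(a-\alpha-1)|<\pi v_\Sigma(z)\}.$$
For $\varrho\in C_c^\infty((\alpha+1,\infty))$, the jump of
$\int\varrho(a)f(a,z)da$ across the real $z$--axis is the distribution
$\int\varrho(a)u(a,z/a)da$.
\end{Lemma}

\begin{Proof}
Put $G=\C\setminus\Sigma$ and $B=(-\infty,0)$. Let $z\in B$. Then $\im(z/a)$
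has the sign of $\im a$, and $(a,z/a)\notin\supp u$ for real $a>\alpha$. So
$f(\cdot,z)$ is holomorphic on $\C\setminus(-\infty,\alpha]$.

Now let $\pm\im z>0$. If $a$ is close to a compact subset of
$(\alpha,\infty)$, then $\pm\im(z/a)$ is bounded below by a positive constant.
By (\ref{tempered}), $r(a,z/a)$ has a boundary value $f(\cdot,z)$ on
$(\alpha,\infty)$ from the side $\pm\im a>0$. It is a distribution of order at
most $N+1$ (\cite{Ho}, Theorem 3.1.11) and depends holomorphically on $z$. For
real $z\in G$ and $a>\alpha$, the function $r(a,z/a)$ is holomorphic in both
variables. Hence $f(\cdot,z)$ is a holomorphic family of distributions of
order $N+1$ on $(\alpha,\infty)$, for all $z\in G$.

To obtain functions we use a parametrix. Let $\varrho_1$ be
$t_+^{N+2}/(N+2)!$ multiplied by a smooth cutoff which is supported in
$(-1,1)$ and equals $1$ near $0$. Then
$\delta=\varrho_0+\varrho_1^{(N+3)}$ with
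$\varrho_0,\varrho_1\in C_c^{N+1}((-1,1))$. The convolutions
$f_i=\varrho_i*f$ in the variable $a$ satisfy the assumptions of Theorem
\ref{cross.theo} with
$$A=(\alpha+1,\infty),\qquad D=\C\setminus(-\infty,\alpha+1].$$
By the maximum principle, $h_{A,D}(a)\le|\arg(a-\alpha-1)|/\pi$ and
$h_{B,G}\le1-v_\Sigma$. So $f_0$ and $f_1$ extend to the stated set, and
$f_0+\partial_a^{N+3}f_1$ is the required extension of $f$. On $A\times G$ it
agrees with the distributions defined above.

For the last statement, write $r_\pm$ locally as derivatives of holomorphic
functions which are continuous up to the real points. This is possible by
(\ref{tempered}). The substitution $z=ab$ is a real analytic diffeomorphism
for $a>0$. After integration by parts it therefore commutes with taking
boundary values.
\end{Proof}

\begin{Proposition}\label{twodim.prop}
Let $\alpha>0$ and let $\Sigma_1,\Sigma_2$ be sparse. A causal distribution
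$u$ on $\R^2$ with support in
$$\{a,b\ge0,\ ab\in\Sigma_1\}\ \cup\
\{a,b\le\alpha,\ (\alpha-a)(\alpha-b)\in\Sigma_2\}$$
is zero.
\end{Proposition}

\begin{Proof}
We write $v_i$, $I_i$ for $v_{\Sigma_i}$, $I_{\Sigma_i}$. Let $f$ be the
function given by Lemma \ref{continuation.lem} for $\Sigma_1$. The lemma also
applies to $u(\alpha-a,\alpha-b)$ and $\Sigma_2$. It shows that
\begin{equation}\label{second}
g(a,w)=r\Bigl(a,\alpha-\frac{w}{\alpha-a}\Bigr),
\end{equation}
defined at first for $w<0$, extends holomorphically to
$|\arg(-a-1)|<\pi v_2(w)$.

Fix $s>0$ with $s\notin\Sigma_1$, and let $\eta\in(0,1]$ be the minimum of
$v_1$ on $|z|=s$. The functions
$$m_j(a)=\oint_{|z|=s}z^jf(a,z)\,dz,\qquad j=0,1,2,\ldots,$$
are holomorphic in the sector $|\arg(a-\alpha-1)|<\pi\eta$. Put
$\theta=\pi\eta/4$. For large $R$ the point $a=Re^{i\theta}$ lies in this
sector. We claim that $m_j(a)=0$ for all sufficiently large $R$.

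The two mass variables are related by
$$w(z)=(\alpha-a)(\alpha-z/a)=-\alpha a+\alpha^2+z(1-\alpha/a).$$
Let $T$ be the open neighbourhood of radius $\alpha^2+4s$ of the segment from
$-\alpha R$ to $-\alpha a$. It is convex, and for $R\ge\alpha$ it contains
$w(z)$ whenever $|z|<2s$. For large $R$, all $w\in T$ satisfy
$$\alpha R/2\le|w|\le2\alpha R,\qquad|\arg(-w)|\le\theta+K/R,$$
with $K$ independent of $R$. By (\ref{gain}),
$$\pi(1-v_2(w))\le\theta+\frac KR-\frac{\theta\,I_2(\alpha R/2)}{4\pi\alpha R}
<\theta-\frac2R$$
for large $R$. Here we have used that $\Sigma_2$ is sparse. On the other hand,
$|\arg(-a-1)|\le\pi-\theta+2/R$. Hence $g(a,\cdot)$ is holomorphic on $T$.

The right hand side of (\ref{second}) is holomorphic in the half--plane
$\Pi=\{w:\im(\alpha-w/(\alpha-a))>0\}$, which contains the negative axis. The
set $T\cap\Pi$ is convex and contains $-\alpha R$, so (\ref{second}) holds on
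all of it. For real $z$ near $-s$ we have $w(z)\in T\cap\Pi$, and therefore
$$g(a,w(z))=r(a,z/a)=f(a,z).$$
By the identity theorem, $f(a,z)=g(a,w(z))$ near the whole circle $|z|=s$. The
right hand side is holomorphic for $|z|<2s$, and the claim follows from
Cauchy's theorem.

Consequently all $m_j$ vanish identically, in particular for real
$a>\alpha+1$. For $\varrho$ as in Lemma \ref{continuation.lem}, the Laurent
series of $\int\varrho(a)f(a,z)da$ near $|z|=s$ thus has no principal part.
Since $\{|z|<s\}\setminus\Sigma_1$ is connected, this function extends
holomorphically to the disc, and its jump vanishes there. As $\Sigma_1$ is
sparse, $s$ can be taken arbitrarily large. We conclude that $u=0$ for
$a>\alpha+1$.

The assumptions are preserved under $(a,b)\mapsto(b,a)$, and under
$(a,b)\mapsto(\alpha-a,\alpha-b)$ with $\Sigma_1,\Sigma_2$ exchanged. Hence
$u$ has compact support. Its Fourier transform is then entire and vanishes on
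an open set, so $u=0$.
\end{Proof}

We can now prove the main result of this section.

\begin{Theorem}\label{sparse.theo}
Let $\phi$ satisfy Condition \ref{basic.con}. If $\Sigma=\supp\rho$ is sparse,
then $\phi$ is a generalized free field.
\end{Theorem}

\begin{Proof}
Fix $P$ as in Proposition \ref{fibre.prop}, in the frame (\ref{frame}). The
Fourier transform of $\Gamma_P$ is supported where $|x_\perp|\le|x^0|$. It can
therefore be integrated over $x_\perp$ against any plane wave. It follows that
$\Gamma_P$ has restrictions $u_k(a,b)$ to the planes $q_\perp=k$, which are
causal tempered distributions depending continuously on $k$. By this
continuity, $\supp u_k$ lies in the corresponding section of $\supp\Gamma_P$.
In view of (\ref{masses}), $u_k$ has the support required in Proposition
\ref{twodim.prop} with
$$\Sigma_1=\Sigma+|k|^2,\qquad\Sigma_2=\Sigma+|P_\perp-k|^2 .$$
These sets are sparse by Lemma \ref{potential.lem}. So all $u_k$ vanish, and
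$\Gamma_P=0$. Proposition \ref{fibre.prop} completes the proof.
\end{Proof}

Together with Lemma \ref{examples.lem} this gives

\begin{Corollary}
Let $\phi$ satisfy Condition \ref{basic.con}. If its propagator is a
meromorphic function of $p^2$, then $\phi$ is a generalized free field. If
$\phi$ is not a generalized free field, then $\supp\rho$ has positive capacity
in every half--line $[s_0,\infty)$, and the lengths of the gaps of
$\sqrt{\supp\rho}$ are square summable.
\end{Corollary}

\begin{Remark}
\begin{enumerate}
\item The proof uses (\ref{KL}) only to locate the masses of the vectors
$\phi(f)\Omega$. It applies equally to finite multiplets of Bose or Fermi
fields of any spin, with $\Gamma_P(q)=W^{ij}_P(q)\mp W^{ji}_P(P-q)$. Thus, for
$d\ge3$, currents whose commutators are not multiples of the identity cannot
have meromorphic two--point functions. For $d=2$, chiral currents show that in
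this generality massless states have to be excluded.
\item Positivity of the metric is needed. The indefinite metric models of
\cite{AGW} include local fields with the free two--point function and
nonvanishing higher truncated functions.
\end{enumerate}
\end{Remark}

\section{Equal Time Commutators and Carleman's Condition}

Throughout this section $\rho\ne0$ and all moments $\mu_n$ in (\ref{carleman})
are finite. We show that all time derivatives of the commutator are multiples
of the identity at equal times, and then use quasi--analyticity.

By the definition of $r_\ell$,
\begin{equation}\label{rl}
r_\ell\le c\,2^n\mu_n(1+\ell)^{-n}\qquad(n,\ell\ge0),
\end{equation}
so $\varepsilon_\ell$ decreases faster than any power of $\ell$. Fix $P$ as in
Proposition \ref{fibre.prop}, in the frame (\ref{frame}), and put
$Z_\ell=\{q:q^0\ge-1,\ |q^2-\ell|\le2\}$. We write
$W_P=\sum_{\ell\ge0}e_\ell W_P$. In each term we insert a smooth cutoff
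supported in $Z_\ell$, namely a fixed function of $q^0$ and $q^2-\ell$. With a
larger $N$ we obtain
\begin{equation}\label{basic}
|\Gamma_P(h)|\le c\sum_{\ell\ge0}\varepsilon_\ell
\sup_{q\in Z_\ell\cup(P-Z_\ell)}(1+|q|)^N\max_{|m|\le N}|\partial^mh(q)| .
\end{equation}
On $Z_\ell\cup(P-Z_\ell)$ we have $|q^0|\le c(1+\ell)^{1/2}(1+|\vec q\,|)$.
Therefore $\Gamma_P$ and (\ref{basic}) extend to the functions
$h=g(q)e^{itq^0}\gamma(\vec q\,)$, where $g$ is a polynomial, $t\in\R$ and
$\gamma\in\SC(\R^{d-1})$. By dominated convergence,
\begin{equation}\label{cutoff}
\Gamma_P(h)=\lim_{\epsilon\to0}\Gamma_P\bigl(\kappa(\epsilon q^0)h\bigr)
\end{equation}
for every $\kappa\in\SC(\R)$ with $\kappa(0)=1$.

\begin{Lemma}\label{equaltime.lem}
For every polynomial $g$, the distribution
$M_g(\gamma):=\Gamma_P(g(q)\gamma(\vec q\,))$ on $\R^{d-1}$ is zero.
\end{Lemma}

\begin{Proof}
Take $\kappa$ in (\ref{cutoff}) with compactly supported Fourier transform. If
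the Fourier transform of $\gamma$ vanishes near the origin, then that of
$\kappa(\epsilon q^0)g\gamma$ has spacelike support for small $\epsilon$, and
$M_g(\gamma)=0$. Hence $M_g$ is a polynomial in $\vec q$.

Fix $\gamma\in C_c^\infty(\R^{d-1})$, and let $\gamma_\lambda$ be its
translate by $\lambda$ in the direction $q^1$. Then
$Q_g(\lambda)=M_g(\gamma_\lambda)$ is a polynomial in $\lambda$. We put
$$A=b(a-\alpha),\qquad B=a(b-\alpha),\qquad\text{so that}\quad
A-B=2\alpha q^1 .$$
Let $\lambda$ be large and positive and $\vec q\in\supp\gamma_\lambda$. On
$Z_\ell$ we have $a\ge1$ and $ab=O(1+\ell)$ by (\ref{masses}). Hence
$A=ab-\alpha b=O(1+\ell)$. On $P-Z_\ell$ we have $\alpha-b\ge1$ and
$(\alpha-a)(\alpha-b)=O(1+\ell)$. Hence again
$$A=(\alpha-a)(\alpha-b)-\alpha(\alpha-a)=O(1+\ell).$$
These bounds are uniform in $\lambda$. On both sets $|q|$, $B$ and all
derivatives of $A$ and $B$ are $O((1+\ell)\lambda)$. Now (\ref{basic}) gives
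$$Q_{A^iB^jg}(\lambda)=O(\lambda^{j+2N+\deg g}),\qquad\lambda\to+\infty .$$
For $\lambda\to-\infty$ the roles of $A$ and $B$ are exchanged. So this
polynomial has degree at most $\min(i,j)+2N+\deg g$. Expanding $(A-B)^{2n}$,
we find
\begin{equation}\label{degree}
\deg Q_{(q^1)^{2n}g}\le n+2N+\deg g\qquad\text{for all }n .
\end{equation}
But $M_{(q^1)^{2n}g}=(q^1)^{2n}M_g$. If $M_g\ne0$, choose $\gamma$ with
nonzero integral against the leading coefficient of $M_g$ as a polynomial in
$q^1$. The left hand side of (\ref{degree}) is then at least $2n$, which is a
contradiction for large $n$.
\end{Proof}

We recall the Denjoy--Carleman theorem (\cite{Ho}, Theorem 1.3.8, and
\cite{Ru}, Theorem 19.11). For a positive log--convex sequence $(L_n)$ the
conditions
\begin{equation}\label{DC}
\sum_nL_n^{-1/n}=\infty,\qquad\sum_n\frac{L_n}{L_{n+1}}=\infty,\qquad
\int_1^\infty\log\Bigl(\sup_n\frac{x^n}{L_n}\Bigr)\frac{dx}{x^2}=\infty
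\end{equation}
are equivalent. If they hold, a smooth function on an interval which satisfies
$|F^{(n)}|\le c^{n+1}L_n$ and has a zero of infinite order vanishes
identically.

\begin{Theorem}\label{carleman.theo}
Let $\phi$ satisfy Condition \ref{basic.con}. If $\rho$ satisfies
(\ref{carleman}), then $\phi$ is a generalized free field.
\end{Theorem}

\begin{Proof}
For $\gamma\in C_c^\infty(\R^{d-1})$ put
$F(t)=\Gamma_P(e^{itq^0}\gamma(\vec q\,))$. By (\ref{basic}), $F$ is smooth,
and by Lemma \ref{equaltime.lem} it has a zero of infinite order at $0$. Let
$n_0=2N+12$. On any bounded interval, (\ref{basic}) and (\ref{rl}) with
$n=2j+n_0$ give
$$|F^{(j)}(t)|\le c^{j+1}\sum_\ell\varepsilon_\ell(1+\ell)^{(j+N)/2}
\le c^{j+1}L_j,\qquad L_j:=\mu_{2j+n_0}^{1/4}.$$
The sequences $(\mu_n)$ and $(L_j)$ are log--convex. By (\ref{carleman}) and
(\ref{DC}), the nonincreasing sequence $(\mu_n/\mu_{n+1})^{1/2}$ is not
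summable. Therefore
$$\sum_j\frac{L_j}{L_{j+1}}\ge
\sum_j\Bigl(\frac{\mu_{2j+n_0+1}}{\mu_{2j+n_0+2}}\Bigr)^{1/2}=\infty ,$$
and $F=0$. Integrating against test functions in $t$, we get $\Gamma_P=0$. Now
apply Proposition \ref{fibre.prop}.
\end{Proof}

\section{An Interacting Euclidean Field with Continuous Mass}

From now on $d=2$, and $x$, $p$ are Euclidean vectors. We construct a $\cosh$
interaction for a Gaussian field whose masses fill a half--line. The infinite
volume limit is taken by monotonicity, following Albeverio and
H\o egh--Krohn \cite{AHK}. Since our covariance differs from theirs, we give
the details.

Let $C_s$ be the kernel of $(-\Delta+s)^{-1}$, and put
$$G_0(z)=\int_1^\infty\frac{s^{-2}ds}{s-z},\qquad
C=G_0(\Delta)=\int_1^\infty C_s\,s^{-2}ds .$$
Then $0\le C(x)\le C_1(x)$. Let $\chi$ be the centered Gaussian field with
covariance $C$ and expectation $\langle\cdot\rangle_0$. For $\tau,\lambda>0$
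and $g\in C_c^\infty(\R^2)$ with $0\le g\le1$, we set
$$V_g=\int g(x)\,\wick{\cosh\tau\chi(x)}\,dx,\qquad
\langle F\rangle_g=\frac{\langle Fe^{-\lambda V_g}\rangle_0}
{\langle e^{-\lambda V_g}\rangle_0}.$$

\begin{Proposition}\label{cosh.prop}
For suitable small $\tau$ and $\lambda$, the moments and the characteristic
functional of $\langle\cdot\rangle_g$ converge, as $g\uparrow1$, to those of an
even, Euclidean invariant probability measure on $\SC'(\R^2)$ with the
following properties.
\begin{enumerate}
\item Its moment functions are nonnegative and bounded by the Gaussian ones.
\item $|\Cov(e^{i\chi(f)},e^{i\chi(f')})|\le4\,(|f|,C|f'|)$ for real $f,f'$.
\item Its truncated four--point function is not zero.
\end{enumerate}
\end{Proposition}

\begin{Proof}
{\it Lattice approximation.} On $\delta\Z^2$ we take the covariance
$C^\delta=G_0(\Delta_\delta)$, and we write $\int$ for $\delta^2\sum$. Let
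$\omega_\delta(p)\ge4p^2/\pi^2$ be the symbol of $-\Delta_\delta$. We have
$C^\delta(x)\ge0$ and $\|C^\delta\|_1\le1$. The symbol of $C^\delta$ is at most
$3/(1+p^2)$, so the Hausdorff--Young inequality gives $\|C^\delta\|_n\le cn$
for the $L^n$--norms. We fix $\tau$ with $6ec\tau^2<1$. Then
\begin{equation}\label{expbound}
\sup_\delta\int\bigl(e^{6\tau^2C^\delta(x)}-1\bigr)dx<\infty .
\end{equation}
For the free field of mass one, the lattice fields can be realized on the
continuum probability space so that their Wick powers, smeared with $g$,
converge in $L^2$ (\cite{GRS}; \cite{Si}, Section VIII.1). Our Wiener chaos
kernels differ from the free ones by a factor
$((1+\omega_\delta)G_0(-\omega_\delta))^{1/2}$ in each momentum variable.
These factors are bounded by $1$ and converge pointwise, so our Wick powers
converge as well. The $n$--th one has squared norm at most
$c_g\,n!\,(cn)^n$. Hence the series for $V_g^\delta$ converges in $L^2$
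uniformly in $\delta$, and $V_g^\delta\to V_g$. Since $V_g^\delta\ge0$, moments
and characteristic functions converge as $\delta\to0$.

{\it Correlation inequalities.} The reciprocal of a Stieltjes function is a
complete Bernstein function (\cite{SSV}, Chapters 6 and 7). Thus
$$\frac1{G_0(-t)}=c_0+c_1t+\int\Bigl(1-\frac s{t+s}\Bigr)n(ds)$$
with $c_0,c_1\ge0$ and a positive measure $n$. Consequently the off--diagonal
entries of $(C^\delta)^{-1}$ are nonpositive. We may write
$(C^\delta)^{-1}=m-J$, where $J$ has nonnegative entries and $\|J\|<m$.
Expanding the Schur complement in a Neumann series, we see that the marginal
on any finite set of sites also has ferromagnetic couplings. The interaction
only changes the even single--site measures. So the Griffiths and FKG
inequalities apply (\cite{Si}, Chapter VIII).

By the Griffiths inequalities, the expectation of a product of factors
$\chi(x)$, $\wick{\cosh\tau\chi(x)}$ and $\wick{\sinh\tau\chi(x)}$ is
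nonnegative and decreasing in $g$. Thus the continuum moments converge along
the directed set of cutoffs, and 1 holds. The Gaussian bounds give convergence
and continuity of the characteristic functional, and Minlos' theorem gives the
measure. It is Euclidean invariant because the set of cutoffs is invariant.

For 2 we use an argument of Newman \cite{Ne}. Let $F$ be $\cos\chi(f)$ or
$\sin\chi(f)$, and let $F'$ be formed likewise with $f'$. On the lattice,
$\chi(|f|)\pm F$ and $\chi(|f'|)\pm F'$ are increasing. By the FKG inequality,
$$|\Cov(F,F')|\le\langle\chi(|f|)\chi(|f'|)\rangle_g\le(|f|,C^\delta|f'|),$$
and 2 follows in the limit.

{\it The fourth cumulant.} Fix $0\le f\in C_c^\infty(\R^2)$, $f\ne0$, and let
$g=1$ on $\supp f$. We work on the lattice. All bounds below are uniform in
$g$ and in small $\delta$. The function $h=C^\delta f\ge0$ is bounded in $L^1$
and $L^\infty$. A shift of the Gaussian field gives
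\begin{equation}\label{shift}
\langle e^{t\chi(f)}\rangle_g=e^{t^2(f,h)/2}\,
\bigl\langle e^{-\lambda[V_g(\chi+th)-V_g(\chi)]}\bigr\rangle_g .
\end{equation}
Let $w_n$ be the $n$--th derivative of the last factor at $t=0$. This factor is
even in $t$, so the fourth cumulant of $\chi(f)$ is $w_4-3w_2^2$. By the chain
rule,
$$w_n=\tau^n\sum_{\Pi}(-\lambda)^{|\Pi|}\int
\Bigl\langle\prod_{I\in\Pi}\wick{\cosh^{(|I|)}(\tau\chi(x_I))}\Bigr\rangle_g
\prod_{I\in\Pi}g(x_I)h(x_I)^{|I|}dx_I ,$$
where $\Pi$ runs over the partitions of $\{1,\ldots,n\}$. Each expectation lies
between $0$ and its Gaussian value, which is at most
$\exp(\tau^2\sum_{\{I,I'\}}C^\delta(x_I-x_{I'}))$. For $n\le4$ there are at
most six pairs $\{I,I'\}$. By (\ref{expbound}), the term of $\Pi$ is therefore
$O(\lambda^{|\Pi|})$, and
$$w_4-3w_2^2=-\lambda\tau^4\int g(x)h(x)^4
\langle\wick{\cosh\tau\chi(x)}\rangle_g\,dx+O(\lambda^2).$$
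We now use (\ref{shift}) with $t=\tau$ and with the lattice delta function at
$x$ in place of $f$. By Jensen's inequality, evenness, the bound
$\langle\wick{\cosh\tau\chi(y)}\rangle_g\le1$ and (\ref{expbound}),
$$\langle\wick{\cosh\tau\chi(x)}\rangle_g\ge
\exp\Bigl(-\lambda\int\bigl(\cosh(\tau^2C^\delta(y))-1\bigr)dy\Bigr)
\ge e^{-c\lambda}.$$
Finally, $\int gh^4\ge(f,h)^4/\|f\|_{4/3}^4$ is bounded below by a positive
constant. For small $\lambda$ the fourth cumulant is thus bounded above by a
negative constant, and this persists in the limit.
\end{Proof}

For reflection symmetric $g$, the interaction $V_g$ is the sum of a function
of the positive time fields and its reflection. Hence
$\langle\cdot\rangle_g$, and with it the limit measure, is reflection positive
\cite{GJ}. Its two--point function has a K\"all\'en--Lehmann representation
(\cite{GJ}, Theorem 6.2.4). By property 1 it has no contact term and no mass
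below $1$. Its Fourier transform is therefore $G(-p^2)$, where
$$G(z)=\int_{[1,\infty)}\frac{\rho_\chi(ds)}{s-z}$$
with a positive measure $\rho_\chi\ne0$. In what follows $\chi$ is distributed
according to the limit measure, unless stated otherwise.

\section{Convoluted Fields and Krein's Condition}

We now convolute $\chi$ with a signed superposition of the kernels $C_s$. Such
kernels were used in \cite{AGW} to obtain local fields in an indefinite metric
from non--Gaussian white noise. Here an independent Gaussian term is added,
and it is chosen so that reflection positivity is retained.

Let $U=\C\setminus[1,\infty)$. We call a holomorphic function $F$ on $U$ {\it
admissible} if it is real on $(-\infty,1)$ and $(1+|z|^2)F(z)$ is bounded. For
such $F$, Cauchy's formula gives
\begin{equation}\label{cauchy}
F(z)=\frac1\pi\int_1^\infty\frac{\im F(s+i0)}{s-z}\,ds .
\end{equation}

\begin{Proposition}\label{conv.prop}
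Suppose that $H$ and $HG_0$ are admissible and that $H$ has no zeros on
$(-\infty,0]$. Put
$$\sigma(s)=\frac1\pi\im(HG_0)(s+i0),\qquad
G_1(z)=\int_1^\infty\frac{s^2\sigma(s)^2}{s-z}\,ds .$$
Then there is a Wightman field with a mass gap which satisfies Condition
\ref{basic.con}, is not a generalized free field, and has the Euclidean
propagator $(G_1+H^2(G-G_0))(-p^2)$.
\end{Proposition}

\begin{Proof}
The matrix
$$R(s)=\begin{pmatrix}s^{-2}&\sigma(s)\\ \sigma(s)&s^2\sigma(s)^2\end{pmatrix}$$
is positive semidefinite. By (\ref{cauchy}),
$$\int_1^\infty\frac{R(s)\,ds}{p^2+s}=
\begin{pmatrix}G_0&HG_0\\HG_0&G_1\end{pmatrix}(-p^2).$$
In particular $(G_1-H^2G_0)(-p^2)\ge0$. Let $\xi$ be a centered Gaussian field
with this propagator, independent of $\chi$. Let $k$ be the kernel of
$H(\Delta)$. By (\ref{cauchy}), $|k(x)|\le c\,C(x)$, and convolution with $k$
maps $\SC(\R^2)$ continuously into itself. We define
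$$\psi=k*\chi+\xi .$$
This field is even and Euclidean invariant, and it has the stated propagator.

If $\chi$ is distributed according to $\langle\cdot\rangle_0$, then
$(\chi,\psi)$ is a Gaussian pair with covariance $\int R(s)C_s\,ds$. It is
reflection positive, because each $C_s$ is and $R(s)\ge0$. Multiplying the
joint law by $e^{-\lambda V_g(\chi)}$, with $g$ reflection symmetric, preserves
this property. It also leaves $\xi$ independent of $\chi$, with unchanged law.
Letting $g\uparrow1$, we see that $\psi$ is reflection positive.

By Proposition \ref{cosh.prop}.1 and H\"older's inequality,
$$|\langle\psi(f_1)\cdots\psi(f_n)\rangle|\le
c^n\sqrt{n!}\,\prod_i\|f_i\|_{L^2},$$
which implies the growth condition (E0$''$) of \cite{OS}. The kernels $k$ and
$C$ are bounded by multiples of $C_1$, and the covariance of $\xi$ by a
multiple of $C_1+C_1*C_1*C_1$. Let $f,f'$ have compact support, and translate
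$f'$ by a distance $t$. By Proposition \ref{cosh.prop}.2, the covariance of
$e^{i\psi(f)}$ and $e^{i\psi(f')}$ is $O(e^{-t/2})$. Such exponentials, at
positive times, span the physical Hilbert space. The Hamiltonian therefore has
a simple ground state and a gap. By the reconstruction theorem \cite{OS},
$\psi$ defines a Wightman field with a mass gap, and Condition
\ref{basic.con} holds.

The truncated four--point function of $\psi$ is the convolution of that of
$\chi$ with $k^{\otimes4}$. In momentum space this means multiplication by
$\prod_iH(-p_i^2)$, which vanishes nowhere. So it is nonzero by Proposition
\ref{cosh.prop}.3. It is a locally integrable function, by Proposition
\ref{cosh.prop}.1 and since $k\in L^1$. Hence it does not vanish identically at
noncoincident points, and the Wightman field is not a generalized free field.
\end{Proof}

The law of $\chi$, and hence $G$, does not depend on $H$. We are thus free to
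adapt $H$ to both $G$ and the prescribed measure.

\begin{Theorem}\label{krein.theo}
Let $\rho$ be the K\"all\'en--Lehmann measure of a generalized free field in
$d=2$, i.e.\ a polynomially bounded positive measure with
$\int_{[0,1]}|\log s|\,\rho(ds)<\infty$. If $\rho$ satisfies (\ref{krein}),
then it is also the K\"all\'en--Lehmann measure of a field which satisfies
Condition \ref{basic.con} and is not a generalized free field.
\end{Theorem}

\begin{Proof}
By (\ref{krein}) and Fubini's theorem,
$$\int_{s_0}^\infty\log^-\rho'(s)\,\frac{ds}{s\sqrt{s-s_0}}<\infty$$
for a.e.\ $s_0>s_1$. We choose the unit of length so that this holds with
$s_0=1$. The map $z\mapsto\sqrt{1-z}$ takes $U$ onto a half--plane. The
harmonic measure of $U$ at $0$ is a multiple of $ds/(s\sqrt{s-1})$ on each side
of the cut.

We use the following facts on Hardy spaces \cite{Du}. A holomorphic function
which omits the values $(-\infty,0]$ lies in $H^p$ for $p<1/2$, hence in the
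Smirnov class. This class is an algebra, and a function in it with bounded
boundary values is bounded. Finally, every positive boundary function with
integrable logarithm is the modulus of an outer function.

The functions $1-z$, $G_0$ and $G$ omit $(-\infty,0]$ on $U$. In particular
$$Q(s)=1+|G_0(s+i0)|+|G(s+i0)|$$
has integrable logarithm. Let $H$ be the outer function on $U$ with $H(0)>0$
and
$$|H(s\pm i0)|^2=\min(1,\rho'(s))\,s^{-4}\,Q(s)^{-2}.$$
It has no zeros, and by symmetry it is real on $(-\infty,1)$. Put
$L=H^2(G-G_0)$. On the cut,
$$|H|^2,\ |HG_0|^2,\ |L|\ \le\ \min(1,\rho'(s))\,s^{-4}.$$
If $F$ is one of $H$, $HG_0$, $L$, then $F$ and $z^2F$ lie in the Smirnov class
and have bounded boundary values. So $F$ is admissible.

Let $\phi_1$ be the field given by Proposition \ref{conv.prop}. By
(\ref{cauchy}) and the uniqueness of the K\"all\'en--Lehmann representation,
its measure is
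$$\rho_1(ds)=\Bigl(s^2\sigma(s)^2+\frac1\pi\im L(s+i0)\Bigr)1_{\{s\ge1\}}ds
\le\Bigl(\frac1{\pi^2}+\frac1\pi\Bigr)\rho'(s)\,ds\le\rho(ds).$$
Let $\phi_0$ be the generalized free field with measure $\rho-\rho_1$. It has
no massless states, since $\rho(\{0\})=0$. The field
$\phi_1\otimes1+1\otimes\phi_0$, on the cyclic subspace of the product vacuum,
satisfies Condition \ref{basic.con} and has measure $\rho$. Its truncated
four--point function is that of $\phi_1$, which is not zero.
\end{Proof}

\begin{Corollary}
Let $d=2$, and let $(M_n)_{n\ge0}$ be a positive, increasing, log--convex
sequence. The bounds $\mu_n\le M_n$, $n\ge0$, force a field satisfying
Condition \ref{basic.con} to be a generalized free field if and only if
$\sum_nM_n^{-1/(2n)}=\infty$.
\end{Corollary}

\begin{Proof}
If the series diverges, apply Theorem \ref{carleman.theo}. Otherwise put
$T(s)=\sup_n(1+s)^n/M_n$. By (\ref{DC}) with $L_n=M_n^{1/2}$, we have
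$\int_1^\infty|\log T(s)|\,s^{-3/2}ds<\infty$. The density
$(1+s)^{-2}T(s)^{-1}$ on $[1,\infty)$ then satisfies (\ref{krein}) and
$\mu_n\le M_n$. Now apply Theorem \ref{krein.theo}.
\end{Proof}

\begin{Remark}
Our results do not classify all measures. Theorem \ref{krein.theo} suggests
that (\ref{krein}) may hold for every field which is not a generalized free
field, but we have not proved this. For instance, a slowly decreasing pure
point measure whose atoms are dense in a half--line is covered by neither
Theorem \ref{sparse.theo} nor Theorem \ref{carleman.theo}. We also do not know
whether Carleman's condition is optimal for $d\ge3$.
\end{Remark}

To summarize, a local field which is not a generalized free field creates from
the vacuum a continuum of masses that fills the half--line up to gaps of
square summable length. Its spectral measure cannot decrease at a
quasi--analytic rate, and in two dimensions every measure satisfying Krein's
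condition occurs.

\end{document}
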